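\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coN}{\overline{N}}

\title{Characterization of hereditary graph classes with bounded domination-to-2-independence ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in every hereditary graph class, sparse or dense, the domination number is bounded by a linear function of the 2-independence number if and only if the size of half-integral packings of closed neighborhoods is. This follows from a theorem on individual graphs: Every graph contains either a half-integral packing of size linear in its domination number, or an explicit induced obstruction, a steep loose cascade. For hereditary classes with bounded average degree, we show that steep loose cascades are the only obstruction to a linear bound.
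\end{abstract}

\section{Introduction}

This paper compares the covering and the packing number of the closed neighborhoods of a graph $G$. The former is the \emph{domination number} $\gamma(G)$, the least size of a set $X\subseteq V(G)$ with $N[X]=V(G)$. The latter is the \emph{$2$-independence number} $\alpha_2(G)$, the largest size of a \emph{$2$-independent set}, that is, of a set of vertices with pairwise disjoint closed neighborhoods. Their linear programming relaxations $\gamma^\star(G)$ and $\alpha_2^\star(G)$ are dual, so that
$$\alpha_2(G)\le \alpha_2^\star(G)=\gamma^\star(G)\le\gamma(G).$$
A class $\GG$ has \emph{domination tied to 2-independence} if some function $h$ satisfies $\gamma(G)\le h(\alpha_2(G))$ for all $G\in\GG$. It has \emph{bounded domination-to-2-independence ratio} if $h$ can be chosen linear. Bonamy, Dvořák, Michel, and Mikšaník~\cite{bdmm} posed the following questions.

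\begin{problem}\label{prob-linear}
For which classes is the domination-to-2-independence ratio bounded?
\end{problem}
\begin{problem}\label{prob-tied}
For which classes is domination tied to 2-independence?
\end{problem}

Many sufficient conditions are known. For instance, the ratio is bounded for the following classes:
\begin{itemize}
\item Proper minor-closed classes~\cite{bm}, and more generally classes with bounded weak $2$-coloring number~\cite{dv13}.
\item Asteroidal triple-free graphs, unit disk graphs, and classes of bounded twin-width~\cite{bcgy}; see~\cite{cames} for recent bounds for planar and unit disk graphs.
\item Classes of bounded radius-$2$ merge-width~\cite{dumas}.
\end{itemize}
A necessary and sufficient condition was found in~\cite{bdmm} for classes that are closed on subgraphs and have bounded average degree. The authors of~\cite{bdmm} point out that one would like to treat \emph{hereditary} classes (those closed on induced subgraphs), and that their method does not apply to dense classes, where $\gamma$ need not be linear in $\gamma^\star$. We remove both restrictions.

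A \emph{half-packing} in $G$ is an independent set $B$ such that every vertex of $G$ has at most two neighbors in $B$. Let $\beta(G)$ be the maximum size of a half-packing. Assigning the weight $1/2$ to the vertices of $B$ gives a fractional $2$-independent set, and thus
\begin{equation}\label{eq-chain}
\alpha_2(G)\le\beta(G)\le 2\alpha_2^\star(G)\le 2\gamma(G).
\end{equation}
In general $\beta(G)$ can be far smaller than $\gamma(G)$: In the intersection graph of all triples from a set of size $n\ge 9$, we have $\beta=2$ and $\gamma=\lfloor n/3\rfloor$. We show that such a gap always forces the following structure.

A \emph{loose cascade} is a graph $H$ with a partition $(U,Y,D)$ of its vertices, where $U\neq\emptyset$, such that
\begin{itemize}
\item $U$ is independent and there are no edges between $U$ and $D$, and
\item each vertex of $Y$ has exactly two neighbors in $U$ and at least one in $D$.
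\end{itemize}
Its \emph{foundation} is the graph $F$ on $U$ whose edges are the pairs with a common neighbor, and its \emph{slope} is $|U|/\max(\alpha(F),|D|)$. The \emph{cascades} of~\cite{bdmm} are the special case in which $Y$ and $D$ are independent and each vertex of $Y$ has exactly one neighbor in $D$. The main result of~\cite{bdmm} says that a subgraph-closed class with bounded average degree has bounded ratio if and only if its cascades have bounded slope. The argument for the easy direction applies to loose cascades as well.

\begin{observation}\label{obs-casc}
A loose cascade $H$ with partition $(U,Y,D)$ and foundation $F$ satisfies $\beta(H)\ge |U|$ and $\alpha_2(H)\le\alpha(F)+|D|$. Hence, if its slope is $s$, then $\beta(H)\ge\tfrac s2\alpha_2(H)$.
\end{observation}
\begin{proof}
The set $U$ is a half-packing. A $2$-independent set meets $U$ in an independent set of $F$, and it has at most $|D|$ vertices in $Y\cup D=N[D]$.
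\end{proof}

We say that a graph is \emph{$s$-flat} if none of its induced subgraphs is a loose cascade of slope at least $s$. Our main result is that the closed neighborhoods of such graphs have the half-integral Erdős--Pósa property with a linear bound.

\begin{theorem}\label{thm-main}
For every integer $s\ge 2$, there exists $C$ such that every $s$-flat graph $G$ satisfies $\gamma(G)\le C\beta(G)$.
\end{theorem}

No bound on the density or on the VC-dimension of $G$ is assumed. We obtain the following answer to Problem~\ref{prob-linear}.

\begin{theorem}\label{thm-hered}
For every hereditary graph class $\GG$, the following are equivalent:
\begin{itemize}
\item[(a)] The ratio $\gamma/\alpha_2$ is bounded on $\GG$.
\item[(b)] The ratio $\alpha_2^\star/\alpha_2$ is bounded on $\GG$.
\item[(c)] The ratio $\beta/\alpha_2$ is bounded on $\GG$.
\end{itemize}
\end{theorem}

In particular, in a hereditary class, a bounded integrality gap for $2$-independence forces a bounded integrality gap for domination. Condition (c) is often easy to verify. For a half-packing $B$, let $F_B$ be the graph on $B$ whose edges are the pairs with a common neighbor; then $\alpha_2(G)\ge\alpha(F_B)$. If $G$ is asteroidal triple-free, then $F_B$ is a forest, since any three vertices of a cycle of $F_B$ form an asteroidal triple. If $G$ is a unit disk graph, then $F_B$ has bounded maximum degree. The other classes listed above have linear neighborhood complexity (see~\cite{dumas,rvs}), and so $F_B$ has $O(|B|)$ edges. Thus, apart from the values of the constants, Theorem~\ref{thm-hered} implies all the listed results.

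For sparse classes, we determine the obstructions explicitly.

\begin{theorem}\label{thm-sparse}
A hereditary graph class with bounded average degree has bounded domination-to-2-independence ratio if and only if the loose cascades that belong to it have bounded slope.
\end{theorem}

Every loose cascade has a spanning subgraph that is a cascade of the same slope, and so Theorem~\ref{thm-sparse} extends the main result of~\cite{bdmm}. The literal extension, with cascades in place of loose cascades, is false.

\begin{observation}\label{obs-loose}
For every $n\ge 2$, there is a $4$-degenerate loose cascade of slope $n$ in which every induced cascade has slope at most $9$.
\end{observation}
\begin{proof}
Take vertices $d_i$ and $v_{i,a}$ for $i,a\in\{1,\ldots,n\}$. For each pair $\{v_{i,a},v_{j,b}\}$ with $i\neq j$, add a \emph{connector} adjacent to $v_{i,a}$, $v_{j,b}$, $d_i$, and $d_j$. This is a $4$-degenerate loose cascade of slope $n$.

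Consider an induced cascade with partition $(U,Y,D)$ and foundation $F$. Connectors in $U$ have degree at most four in $F$, so there are at most $5\alpha(F)$ of them. If $v_{i,a}v_{j,b}\in E(F)$, then exactly one of $d_i$ and $d_j$ belongs to the cascade. Hence the vertices $v_{i,a}\in U$ induce a bipartite subgraph of $F$, and there are at most $2\alpha(F)$ of them. If $d_id_j\in E(F)$, then $D$ contains a vertex $v_{i,a}$ or $v_{j,b}$, so $U$ contains at most $\alpha(F)+|D|$ of the vertices $d_i$. In total, $|U|\le 8\alpha(F)+|D|$.
\end{proof}

Half-packings also govern Problem~\ref{prob-tied}.

\begin{theorem}\label{thm-tied}
A hereditary graph class $\GG$ has domination tied to 2-independence if and only if some function $h$ satisfies $\beta(G)\le h(\alpha_2(G))$ for all $G\in\GG$.
\end{theorem}

How far can these results be pushed? The Cartesian product of two copies of $K_n$ has $\gamma=n$ and $\alpha_2=1$. It is claw-free, so its induced loose cascades have $Y=\emptyset$, and it is $2$-flat. Therefore $\beta$ cannot be replaced by $\alpha_2$ in Theorem~\ref{thm-main}, and the sparsity assumption cannot be dropped from Theorem~\ref{thm-sparse}. For dense classes, our characterization is a reduction to half-packings, and we do not obtain a list of forbidden induced subgraphs. The same is true of Theorem~\ref{thm-tied}. Our constants are very large and we do not estimate them.

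Let us also mention related work on set systems. Ding, Seymour, and Winkler~\cite{dsw} bound the covering number by a polynomial in the packing number when the incidence structure of a large complete graph is excluded. Linear or nearly linear covering bounds are known under assumptions on shallow cell complexity~\cite{cgks}, on Delaunay graphs~\cite{ks}, or on $2$-colorability~\cite{pal}. All these assumptions imply bounded VC-dimension, whereas a hereditary class with bounded ratio may contain all complements of bipartite graphs. For sparse graphs, Dvořák~\cite{dv19} finds a set of size $\Omega(\gamma)$ that meets each closed neighborhood in a bounded number of vertices; this is the starting point of~\cite{bdmm}.

After the auxiliary results of Section~\ref{sec-prelim}, we bound $\gamma$ by a function of $\gamma^\star$ and prove Theorem~\ref{thm-tied} in Section~\ref{sec-shatter}. Theorems~\ref{thm-main} and~\ref{thm-hered} are proved in Section~\ref{sec-main}, and Theorem~\ref{thm-sparse} in Section~\ref{sec-sparse}.

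\section{Preliminaries}\label{sec-prelim}

We write $[k]=\{1,\ldots,k\}$, and $f(X)=\sum_{x\in X}f(x)$ for a real function $f$. For $S\subseteq V(G)$, let $\gamma(S)$ be the least size of a set $X\subseteq V(G)$ with $S\subseteq N[X]$. This parameter is monotone and subadditive. Let $\gamma^\star(S)$ be the minimum of $f(V(G))$ over all $f:V(G)\to\mathbb{R}_{\ge0}$ such that $f(N[v])\ge 1$ for each $v\in S$. If $S\neq\emptyset$, then $\gamma^\star(S)\ge 1$ and
\begin{equation}\label{eq-lp}
\frac1{\gamma^\star(S)}=\max_\mu\min_{v\in S}\mu(N[v])=\min_\pi\max_{x\in V(G)}\pi(N[x])
\end{equation}
by duality, where $\mu$ ranges over the probability measures on $V(G)$ and $\pi$ over those on $S$. We use flatness in the following form.

\begin{observation}\label{obs-flat}
Let $U$ be a non-empty independent set in a graph $G$ and let $D\subseteq V(G)\setminus N[U]$. Let $F$ be a graph on $U$ such that for each $uv\in E(F)$, some vertex $x$ with a neighbor in $D$ satisfies $N(x)\cap U=\{u,v\}$. If $\alpha(F)\le |U|/s$ and $|D|\le |U|/s$, then $G$ is not $s$-flat.
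\end{observation}

Indeed, these vertices $x$ together with $U$ and $D$ induce a loose cascade with foundation $F$. Our first source of loose cascades is a lemma on hypergraphs. A set of vertices of a hypergraph is \emph{independent} if it contains no edge.

\begin{lemma}\label{lemma-link}
For every integer $m\ge 3$ and every $\eps\in(0,1)$, there exists $\delta>0$ with the following property. If an $m$-uniform hypergraph $\HH$ with $n$ vertices has no independent set of size at least $\delta n$, then there is a set $Z$ of at most $\eps n$ vertices such that for every $A\subseteq V(\HH)\setminus Z$ with $|A|\ge\eps n$, some edge has $m-1$ vertices in $A$ and one in $Z$.
\end{lemma}
\begin{proof}
Let $\theta=\eps/4$. Choose an integer $K$ with $e^{-\theta K}\le\theta$, and $\delta>0$ with $6\delta\le\eps$ and $12emK\delta\le\theta^{2m}$. Sets of size at most one are independent, so $\delta n>1$. Thus $a=\lceil 2\delta n\rceil$ satisfies $3\le a\le 3\delta n\le\eps n/2$.

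For a set $A$ of vertices, let $\Gamma(A)$ be the set of vertices that form an edge together with $m-1$ vertices of $A$. Call a set $A$ of size $a$ \emph{poor} if $|\Gamma(A)|\le Ka$. A maximal family of disjoint edges in $A$ leaves fewer than $\delta n\le a/2$ vertices uncovered, so $A$ contains $t=\lceil a/(2m)\rceil$ disjoint edges. Removing one vertex from each of them leaves a set $A_0$ of size $a-t$ with $A\setminus A_0\subseteq\Gamma(A_0)\subseteq\Gamma(A)$. Therefore, the proportion of poor sets among the sets of size $a$ is at most
$$\frac{\binom n{a-t}}{\binom na}\binom{Ka}t\le\Bigl(\frac a{n-a}\Bigr)^t(2emK)^t\le(12emK\delta)^t\le\theta^a.$$

Put each vertex into $Z$ independently with probability $\theta$. If a set $A$ of size $a$ is not poor, then $Z$ misses $\Gamma(A)$ with probability at most $e^{-\theta Ka}\le\theta^a$. Hence the expected proportion of sets $A$ of size $a$ with $\Gamma(A)\cap Z=\emptyset$ is at most $2\theta^a$. By Markov's inequality, we can fix $Z$ so that $|Z|\le\eps n$ and this proportion is at most $4\theta^a<(\eps/2)^a$.

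If $|A|\ge\eps n$, then the subsets of $A$ form a proportion at least $((\eps n-a)/n)^a\ge(\eps/2)^a$ of all sets of size $a$. Since $\Gamma$ is monotone, it follows that $\Gamma(A)\cap Z\ne\emptyset$.
\end{proof}

\begin{corollary}\label{cor-link}
Lemma~\ref{lemma-link} remains true if the edge in its conclusion is required to have two vertices in $A$ and $m-2$ vertices in $Z$.
\end{corollary}
\begin{proof}
We use induction on $m$, the case $m=3$ being the lemma itself. For $m\ge4$, let $\delta'\le\eps$ be the constant of the corollary for $m-1$ and $\eps/2$. Apply Lemma~\ref{lemma-link} with $\delta'/2$ in place of $\eps$ to obtain $\delta$ and a set $Z_1$. Let $\HH'$ be the $(m-1)$-uniform hypergraph on $V(\HH)$ whose edges are the sets that extend to an edge of $\HH$ by a vertex of $Z_1$. A set of size at least $\delta'n$ has at least $\delta'n/2$ vertices outside $Z_1$, and thus it contains an edge of $\HH'$. The induction hypothesis gives a set $Z_2$ for $\HH'$, and we take $Z=Z_1\cup Z_2$.
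\end{proof}

Consequently, in flat graphs, any bounded overlap between neighborhoods can be reduced to two.

\begin{lemma}\label{lemma-depth}
For all integers $s,m\ge2$, there exists $c>0$ with the following property. Let $B$ be an independent set in an $s$-flat graph $G$, and let $X$ be a set of vertices that have at most $m$ neighbors in $B$ each. Then there is a set $B'\subseteq B$ with $|B'|\ge c|B|$ such that each vertex of $X$ has at most two neighbors in $B'$.
\end{lemma}
\begin{proof}
We use induction on $m$, and we can assume that $m\ge3$ and $B\ne\emptyset$. Let $\HH$ be the hypergraph on $B$ whose edges are the sets $N(x)\cap B$ of size $m$ with $x\in X$. Let $\delta$ be given by Corollary~\ref{cor-link} for $\eps=1/(2s)$. If $\HH$ has an independent set of size at least $\delta|B|$, then we apply the induction hypothesis to this set.

Otherwise, let $Z$ be given by the corollary and let $U=B\setminus Z$; note that $\eps|B|\le|U|/s$. Join $u,v\in U$ in a graph $F$ if $\{u,v\}$ extends to an edge of $\HH$ by $m-2\ge1$ vertices of $Z$. Then $\alpha(F)$ and $|Z|$ are at most $|U|/s$, which contradicts Observation~\ref{obs-flat} with $D=Z$.
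\end{proof}

An independent set $I$ is \emph{shattered} if each of its subsets is equal to $N[x]\cap I$ for some vertex $x$. The \emph{cells} of $I$ are the $2^{|I|}$ (possibly empty) sets $\{x\in V(G):N[x]\cap I=J\}$ for $J\subseteq I$. We need three classical results.
\begin{itemize}
\item The Sauer--Shelah lemma~\cite{sauer,shelah}: If $I$ has more than $\sum_{i<t}\binom{|I|}i$ non-empty cells, then it has a shattered subset of size $t$.
\item Kakutani's theorem~\cite{kakutani}: Let $P\subseteq\mathbb{R}^n$ be non-empty, compact, and convex. If a map $T$ assigns a non-empty convex subset of $P$ to each point of $P$ and has a closed graph, then $p\in T(p)$ for some $p\in P$.
\item The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{massart}: With probability at least $1-2e^{-2L\eps^2}$, the empirical distribution function of $L$ independent copies of a real random variable is everywhere within $\eps$ of its distribution function.
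\end{itemize}

\section{Graphs without large shattered independent sets}\label{sec-shatter}

In graphs of bounded VC-dimension, the $\eps$-net theorem~\cite{hw} bounds $\gamma(S)$ by a function of $\gamma^\star(S)$. We need the same conclusion when only \emph{independent} shattered sets are excluded. The hard case is when $\gamma^\star(S)$ is very close to one.

We say that a set $C\subseteq V(G)$ is \emph{$\eta$-full for $S$} if there is a probability measure $\mu$ supported in $C$ such that $\mu(N[v])\ge1-\eta$ for all $v\in S$. In particular, $C$ is non-empty. The next lemma finds a vertex that splits many full sets into two full sets.

\begin{lemma}\label{lemma-split}
For all positive integers $M$ and $k'$ and every $\eta'>0$, there exist $k$ and $\eta>0$ with the following property. Suppose that $S\subseteq V(G)$ satisfies $\gamma(S)\ge k$ and that the sets $C_1,\ldots,C_M$ are $\eta$-full for $S$. Then there are $v\in S$ and $S'\subseteq S\setminus N[v]$ with $\gamma(S')\ge k'$ such that $C_i\cap N[v]$ is $\eta'$-full for $S'$ for every $i$, and $C_i\setminus N[v]$ is $\eta'$-full for $S'$ for at least $M/10$ indices $i$.
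\end{lemma}
\begin{proof}
Choose an integer $L\ge160/\eta'$ with $2Me^{-L/288}<1/2$, and let
$$\eta=\min\Bigl(\frac{\eta'}2,\frac1{4ML^2}\Bigr)\quad\text{and}\quad k=M+2^ML(k'+1).$$
Write $n=|V(G)|$ and $\coN(v)=V(G)\setminus N[v]$.

Consider a probability measure $\pi$ on $S$ and a tuple $\nu$ of probability measures $\nu_i$ on $C_i$, for $i\in[M]$. Define $a_i(v)=\nu_i(\coN(v))$ and
$$\Phi(u)=\sum_{i=1}^M\sum_{v\in S}\pi(v)\,\frac{a_i(u)-a_i(v)}{a_i(u)+a_i(v)+1/n}\qquad\text{for }u\in S.$$
Assign to $(\pi,\nu)$ the set of all pairs $(\pi',\nu')$ such that $\pi'$ is supported on the maximizers of $\Phi$, and each $\nu'_i$ is supported on the vertices $x\in C_i$ that minimize $\pi(\coN(x))$. This set is non-empty and convex, and the assignment has a closed graph by continuity. From now on, let $(\pi,\nu)$ be a fixed point given by Kakutani's theorem.

By antisymmetry, $\sum_u\pi(u)\Phi(u)=0$, and thus $\Phi(u)\le0$ for all $u\in S$. If $\mu_i$ shows that $C_i$ is $\eta$-full for $S$, then $\sum_x\mu_i(x)\pi(\coN(x))=\sum_v\pi(v)\mu_i(\coN(v))\le\eta$. Hence
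\begin{equation}\label{eq-rare}
\pi(\coN(x))\le\eta\quad\text{for every $x$ in the support of $\nu_i$.}
\end{equation}
Choose vertices $x_i$ with $\nu_i(x_i)\ge1/n$ and let $S_0=S\setminus N[\{x_1,\ldots,x_M\}]$. For $u\in S_0$, we have $a_i(u)\ge1/n$ for all $i$. The fraction in the definition of $\Phi(u)$ is therefore at least $1/5$ when $a_i(v)<a_i(u)/2$, and it is always at least $-1$. Since $\Phi(u)\le0$, we obtain
\begin{equation}\label{eq-major}
\sum_{i=1}^M\pi\bigl(\{v:a_i(v)\ge a_i(u)/2\}\bigr)\ge\frac M6\quad\text{for every }u\in S_0.
\end{equation}

Sample $v_1,\ldots,v_L$ independently from $\pi$. Let $P_{ij}$ be the set of vertices $x\in C_i$ for which $j$ is the only index with $x\in\coN(v_j)$. Conditionally on $v_j$, the expectation of $a_i(v_j)-\nu_i(P_{ij})$ is at most $L\eta\,a_i(v_j)$ by (\ref{eq-rare}). By Markov's inequality, with probability at least $1-2ML^2\eta\ge1/2$, we have $\nu_i(P_{ij})\ge a_i(v_j)/2$ for all $i$ and $j$. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability more than $1/2$, for all $i$ and all real $y$, the proportion of indices $j$ with $a_i(v_j)\ge y$ is at least $\pi(\{v:a_i(v)\ge y\})-1/24$. Fix a sample with both properties.

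Let $u\in S_0$. By (\ref{eq-major}), at least $ML/8$ pairs $(i,j)$ satisfy $\nu_i(P_{ij})\ge a_i(u)/4>0$. For a fixed $i$, the sets $P_{ij}$ are disjoint and $\nu_i(\coN(u))=a_i(u)$. Thus at most $4/\eta'\le L/40$ of these pairs with first coordinate $i$ violate
\begin{equation}\label{eq-full}
\nu_i(P_{ij}\cap\coN(u))\le\eta'\nu_i(P_{ij}).
\end{equation}
At least $ML/10$ pairs remain. Hence, there are an index $j$ and a set $J\subseteq[M]$ with $|J|\ge M/10$ such that $\nu_i(P_{ij})>0$ and (\ref{eq-full}) holds for all $i\in J$. Assign one such pair $(j,J)$ to $u$.

Since $\gamma(S_0)\ge k-M$, the vertices assigned some pair $(j,J)$ form a set $S_1$ with $\gamma(S_1)\ge k'+1$. Let $v=v_j$ and $S'=S_1\setminus N[v]$; then $\gamma(S')\ge k'$. For $i\in J$, the measure $\nu_i$ conditioned on $P_{ij}$ shows that $C_i\setminus N[v]$ is $\eta'$-full for $S'$. For every $i$, the measure $\mu_i$ conditioned on $N[v]$ shows the same for $C_i\cap N[v]$, since $\eta/(1-\eta)\le\eta'$.
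\end{proof}

We combine this lemma with a density increment, in the spirit of the boosting argument of Łuczak and Thomassé~\cite{lt}.

\begin{lemma}\label{lemma-net}
For every positive integer $t$ and every real number $W\ge1$, there exists $K$ with the following property. If $G$ has no shattered independent set of size $t$, then every set $S\subseteq V(G)$ with $\gamma^\star(S)\le W$ satisfies $\gamma(S)\le K$.
\end{lemma}
\begin{proof}
For a non-empty set $S$, let $h(S)=1/\gamma^\star(S)$. Choose $q$ with $1.1^q>\sum_{i<t}\binom qi$. Let $k_q=1$ and $\eta_q=1/2$. For $i=q-1,\ldots,0$, choose $k_i$ and $\eta_i$ that satisfy Lemma~\ref{lemma-split} with $k'=k_{i+1}$ and $\eta'=\eta_{i+1}$ for all $M\le2^q$. We claim that
\begin{equation}\label{eq-base}
h(S)\ge1-\eta_0\quad\text{implies}\quad\gamma(S)<k_0.
\end{equation}
Indeed, suppose that $h(S)\ge1-\eta_0$ and $\gamma(S)\ge k_0$. By (\ref{eq-lp}), the set $V(G)$ is $\eta_0$-full for $S$. After $i$ applications of Lemma~\ref{lemma-split}, we have an independent set $I_i$ of size $i$, a set $S_i\subseteq S\setminus N[I_i]$ with $\gamma(S_i)\ge k_i$, and at least $1.1^i$ cells of $I_i$ that are $\eta_i$-full for $S_i$. For $i=q$, this contradicts the Sauer--Shelah lemma.

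Let $\sigma=\min(1/W,\eta_0)/2$ and $\zeta=\sigma^t$. Suppose that $h=h(S)$ satisfies $1/W\le h<1-\eta_0$, and let $\mu$ attain the maximum in (\ref{eq-lp}). Take a largest independent set $I$ all of whose cells have measure at least $\sigma^{|I|}$ (the empty set qualifies). It is shattered, so $|I|<t$. For each cell $C$ of $I$, let
$$S_C=\{v\in S:\mu(C\cap N[v])\ge(h+\zeta)\mu(C)\}.$$
If a vertex $v\in S\setminus N[I]$ belonged to none of these sets, then each cell $C$ would satisfy
\begin{align*}
\mu(C\setminus N[v])&\ge(1-h-\zeta)\mu(C)\ge\sigma\mu(C)\text{ and}\\
\mu(C\cap N[v])&\ge h-(h+\zeta)(1-\mu(C))\ge h\mu(C)-\zeta\ge\sigma\mu(C).
\end{align*}
We could then add $v$ to $I$. Therefore, $\gamma(S)\le t+2^t\max_C\gamma(S_C)$. Each non-empty set $S_C$ satisfies $h(S_C)\ge h+\zeta$, as shown by $\mu$ conditioned on $C$. After at most $\lceil1/\zeta\rceil$ levels of this recursion, (\ref{eq-base}) applies, and we obtain a bound on $\gamma(S)$ in terms of $t$ and $W$.
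\end{proof}

This is enough to deal with Problem~\ref{prob-tied}.

\begin{proof}[Proof of Theorem~\ref{thm-tied}]
One direction follows from (\ref{eq-chain}). For the other, we can assume that $h$ is non-decreasing and takes positive integer values. Let $t=h(2)+2$ and let $G\in\GG$. Then $G$ has no independent set $I$ of size $t$ in which every triple is equal to $N[x]\cap I$ for some vertex $x$. Otherwise, $G$ would contain an induced loose cascade $H$ with foundation $K_{t-1}$ and $|D|=1$, and Observation~\ref{obs-casc} would give $\alpha_2(H)\le2$ and $\beta(H)>h(2)$. In particular, Lemma~\ref{lemma-net} applies, and it suffices to bound $\gamma^\star(G)$ in terms of $\alpha_2(G)$.

By Ramsey's theorem, there exists $R$ such that every $2$-coloring of the triples of $[R]$ has a monochromatic set of size $\max(t,h(\alpha_2(G))+1)$. Suppose that $\gamma^\star(G)>R^4$. For each triple of vertices with a common neighbor, designate one such neighbor. Sample $R$ vertices independently from an optimal measure $\pi$ in (\ref{eq-lp}) for $S=V(G)$. With probability at least $1-\bigl(\binom R2+R\binom R3\bigr)/\gamma^\star(G)>0$, they are distinct and pairwise non-adjacent, and no neighbor designated for three of them is adjacent to a fourth. Color the triples of such a sample according to whether they have a common neighbor. We obtain either a set $I$ as in the previous paragraph, or a half-packing of size more than $h(\alpha_2(G))$. Both are impossible, so $\gamma^\star(G)\le R^4$.
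\end{proof}

\section{Graphs without steep loose cascades}\label{sec-main}

Throughout this section, we fix an integer $s\ge2$ and let
$$r=6000s^2\quad\text{and}\quad k=r+1.$$
Our second source of loose cascades is an independent set whose neighborhoods often meet $k$ at a time, although any two of them overlap only slightly. The proof bounds independent sets by the method of Kleitman and Winston~\cite{kw}.

\begin{lemma}\label{lemma-spread}
For every $\lambda\in(0,1]$, there exists $\kappa\in(0,1]$ with the following property. Let $B$ be a non-empty independent set in a graph $G$, and let $w:V(G)\to\mathbb{R}_{\ge0}$ be such that
\begin{itemize}
\item every vertex of positive weight has exactly $k$ neighbors in $B$,
\item $w(N(u))\le1$ and $w(N(u)\cap N(v))\le\kappa$ for all distinct $u,v\in B$, and
\item $w(V(G))\ge\lambda|B|$.
\end{itemize}
Then $G$ is not $s$-flat.
\end{lemma}
\begin{proof}
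Let $\Delta$ be an integer sufficiently large in terms of $s$ and $\lambda$, let $\kappa=\lambda/(4r\Delta^2)$, and let $b=|B|$. We construct a set $D\subseteq B$ and an $r$-uniform hypergraph on $B$ with edge set $\LL$, in which every vertex has degree at most $\Delta$ and any two edges share at most one vertex. Initially, $D$ and $\LL$ are empty.

As long as $|\LL|<\lambda\Delta b/(4r)$, we perform the following step. A vertex of positive weight is \emph{available} if none of its neighbors in $B$ has degree $\Delta$ in $\LL$, and no two of them lie in a common edge of $\LL$. The other vertices have total weight at most $r|\LL|/\Delta+\kappa r^2|\LL|\le\lambda b/2$. Thus the available neighbors of some vertex $z\in B$ have weight at least $\lambda/2$. We greedily choose $\Delta^2$ available neighbors $x$ of $z$ so that the sets $e_x=(N(x)\cap B)\setminus\{z\}$ are pairwise disjoint. This is possible, since each choice rules out neighbors of $z$ of weight at most $r\kappa$, and $\Delta^2r\kappa<\lambda/2$. We add these sets to $\LL$ and we add $z$ to $D$. This preserves the required properties, and at the end,
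$$|\LL|\ge\frac{\lambda\Delta b}{4r},\qquad|D|\le\frac{|\LL|}{\Delta^2}\le\frac b\Delta,\qquad\text{and}\qquad b\ge\Delta^2.$$

Let $F$ be the graph on $B$ whose edges are the pairs contained in an edge of $\LL$. Define a probability measure $\pi$ on $B$ and a number $\theta$ by
$$\pi(v)=\frac{\deg_\LL(v)}{r|\LL|}\le\frac4{\lambda b}\qquad\text{and}\qquad\theta=\frac{|\LL|}{rb^2}\ge\frac{\lambda\Delta}{4r^2b}.$$
For $R\subseteq B$, let $R^-=\{v\in R:\pi(N_F(v)\cap R)<\theta\}$. We claim that
\begin{equation}\label{eq-low}
\pi(R^-)\le3/r.
\end{equation}
Let $Q=\{v\in R^-:\pi(v)\ge1/(rb)\}$, so that $\pi(R^-\setminus Q)\le1/r$. Each vertex $v\in Q$ has fewer than $\theta rb=|\LL|/b$ neighbors in $F[Q]$. Since any two edges of $\LL$ share at most one vertex, at most $|\LL|/b$ of them contain $v$ and another vertex of $Q$. The edges with exactly one vertex in $Q$ contribute at most $|\LL|$ to $\sum_{v\in Q}\deg_\LL(v)$, so this sum is at most $2|\LL|$. Hence $\pi(Q)\le2/r$, which proves (\ref{eq-low}).

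Let $n=\lceil b/\Delta^{2/3}\rceil\le2b/\Delta^{2/3}$ and $a=\lceil n/(2s)\rceil$. Since $\Delta$ is large, we have $1/\theta\le a/2$ and $|D|\le n/(2s)$. Consider independent samples $u_1,\ldots,u_a$ from $\pi$, and let $R_i$ be the set of vertices of $B$ that are adjacent in $F$ to none of $u_1,\ldots,u_{i-1}$. If $\{u_1,\ldots,u_a\}$ is independent in $F$, then $u_i\in R_i$ for all $i$. Whenever $u_i\in R_i\setminus R_i^-$, we have $\pi(R_{i+1})\le\pi(R_i)-\theta$, and thus $u_i\in R_i^-$ for at least $a/2$ indices $i$. By (\ref{eq-low}), this has probability at most $2^a(3/r)^{a/2}$.

Now sample $v_1,\ldots,v_n$ independently from $\pi$. The probability that some $a$ terms of this sequence form an independent set of $F$ is at most
$$\binom na2^a(3/r)^{a/2}\le\bigl(4es\sqrt{3/r}\bigr)^a\le\frac14.$$
Call an index $i$ \emph{bad} if $v_i\in D$, or $v_i$ equals another term of the sequence, or an edge of $\LL$ contains $v_i$ and two other terms. This has probability at most
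$$\frac{4|D|}{\lambda b}+\frac{4n}{\lambda b}+n^2\Delta\Bigl(\frac{4r}{\lambda b}\Bigr)^2\le\frac4{\lambda\Delta}+\frac8{\lambda\Delta^{2/3}}+\frac{64r^2}{\lambda^2\Delta^{1/3}}\le\frac14.$$
Thus, with probability at least $1/2$, at most $n/2$ indices are bad. Consequently, for some outcome, the set $U$ of terms whose indices are not bad satisfies $|U|\ge n/2$ and $\alpha(F[U])\le a-1\le|U|/s$. Moreover, $|D|\le|U|/s$, and $D$ is disjoint from $N[U]$ because $B$ is independent. Every edge $uv$ of $F[U]$ lies in some $e_x\in\LL$, and then $N(x)\cap U=\{u,v\}$ and $x$ has a neighbor in $D$. Observation~\ref{obs-flat} applies.
\end{proof}

We use this lemma twice. The first application rounds fractional $2$-independent sets, by a weighted form of the sampling technique of Clarkson and Shor~\cite{cs}.

\begin{lemma}\label{lemma-round}
There exists $c\in(0,1]$, depending only on $s$, such that every set $S$ of vertices of an $s$-flat graph $G$ contains a half-packing of size at least $c\gamma^\star(S)$.
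\end{lemma}
\begin{proof}
Let $\kappa$ be given by Lemma~\ref{lemma-spread} for $\lambda=1/(16k^24^{k+1})$, let $L=\lceil1/\kappa\rceil$, and let $\delta=1/(40k^2L)$. We can assume that $S\ne\emptyset$; let $W=\gamma^\star(S)$. By Lemma~\ref{lemma-depth} with $m=r$ and $X=V(G)$, it suffices to find an independent subset of $S$ of size at least $\delta W$ in which no $k$ vertices have a common neighbor. Suppose that there is none. Then $\delta W>1$, and so $n=\lceil4\delta W\rceil\le5\delta W$.

Let $\pi$ be a probability measure on $S$ with $\pi(N[x])\le1/W$ for all $x$. Let $T$ be the set of all $k$-tuples $y=(y_1,\ldots,y_k)$ of distinct and pairwise non-adjacent vertices from the support of $\pi$ that have a common neighbor. For each $y\in T$, fix a common neighbor $x(y)$. For $I\subseteq[k]$, let $y_I$ be the restriction of $y$ to $I$.

We first find well-spread weights on $T$. Sample $v_1,\ldots,v_n$ independently from $\pi$, and call an index $i$ \emph{isolated} if $v_i\notin N[v_j]$ for all $j\ne i$. The expected number of other indices is at most $n^2/W\le n/8$. Hence, with probability at least $1/2$, at least $3n/4$ indices are isolated. Choose a maximal family of disjoint $k$-tuples of isolated indices whose values belong to $T$. By our assumption, it leaves fewer than $\delta W\le n/4$ isolated indices uncovered. Let $\rho(y)$ be the expected number of chosen tuples with value $y$. Then
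\begin{equation}\label{eq-rho}
\sum_{y\in T}\rho(y)\ge\frac n{4k}\qquad\text{and}\qquad\sum_{z\in T:\,z_I=y_I}\rho(z)\le\prod_{i\in I}n\pi(y_i)
\end{equation}
for all $y\in T$ and all non-empty $I\subseteq[k]$. The second inequality holds because the restrictions of the chosen tuples to $I$ are pairwise different, and each of the at most $n^{|I|}$ tuples of $|I|$ distinct indices has value $y_I$ with probability $\prod_{i\in I}\pi(y_i)$.

Next, we take a new and denser sample. Let $p(u)=Ln\pi(u)$; then $p(N[x])\le5\delta L=1/(8k^2)$ for all $x$. Independently for each $u\in S$, give $u$ at most one color from $[k]$, each color having probability $p(u)$. A tuple $y\in T$ is \emph{present} if $y_i$ has color $i$ for all $i$. Let $\omega(y)=\rho(y)/\prod_{i=1}^kp(y_i)$, and for a non-empty $J\subseteq[k]$, let $\omega_J(y)$ be the sum of $\omega(z)$ over the present tuples $z$ with $z_J=y_J$. A present tuple $y$ is \emph{good} if
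\begin{itemize}
\item[(i)] $\omega_J(y)\le4^{k+1}L^{-|J|}$ for every non-empty $J\subseteq[k]$, and
\item[(ii)] $y_1,\ldots,y_k$ are the only colored vertices in $N[\{x(y),y_1,\ldots,y_k\}]$.
\end{itemize}
Let us condition on $y$ being present. A tuple $z\in T$ that agrees with $y$ exactly on $I$ is then present with probability at most $\prod_{i\notin I}p(z_i)$; the probability is zero if $z_i=y_j$ for some $i\neq j$. By (\ref{eq-rho}), the expectation of $\omega_J(y)$ is at most $\sum_{I\supseteq J}L^{-|I|}\le2^kL^{-|J|}$. By Markov's inequality and the union bound, (i) fails with probability at most $1/4$. Condition (ii) fails with probability at most $(k+1)k/(8k^2)\le1/4$. It follows that, without the conditioning, the expected sum of $\omega(y)$ over the good tuples is at least $\frac12\sum_y\rho(y)\ge n/(8k)$.

Let $B$ be the set of entries of the good tuples, and let
$$w(x)=\frac L{4^{k+1}}\sum_{y\text{ good},\ x(y)=x}\omega(y).$$
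By (ii), the set $B$ is independent, and $N(x(y))\cap B=\{y_1,\ldots,y_k\}$ for every good tuple $y$. A vertex occupies the same position in all present tuples that contain it. Thus (i) gives $w(N(u))\le1$ and $w(N(u)\cap N(v))\le1/L\le\kappa$ for distinct $u,v\in B$. Finally, the expectation of $|B|$ is at most $kLn$, and that of $w(V(G))$ is at least $Ln/(8k4^{k+1})=2\lambda kLn$. Hence $w(V(G))>\lambda|B|$ for some outcome, and then $B\ne\emptyset$. This contradicts Lemma~\ref{lemma-spread}.
\end{proof}

The second application rounds fractional dominating sets.

\begin{lemma}\label{lemma-halve}
There exists $K$, depending only on $s$, such that for every set $S$ of vertices of an $s$-flat graph $G$, some set $X\subseteq V(G)$ satisfies $|X|\le K\gamma^\star(S)$ and $\gamma^\star(S\setminus N[X])\le\gamma^\star(S)/2$.
\end{lemma}
\begin{proof}
Let $c$ be given by Lemma~\ref{lemma-round}, let $L=\lceil16k/c\rceil$, and let $\kappa$ be given by Lemma~\ref{lemma-spread} for $\lambda=c/(16L^24^L)$. The graph $G$ has no shattered independent set of size $s+1$, by Observation~\ref{obs-flat} with $F=K_s$ and $|D|=1$. Let $K_0$ be the constant of Lemma~\ref{lemma-net} for $t=s+1$ and the bound $8/(c\kappa)$, and let $K=2L(K_0+1)$.

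Suppose that no such set $X$ exists; in particular, $W=\gamma^\star(S)>0$. Let $f$ be an optimal function from the definition of $\gamma^\star(S)$. Call a vertex $u$ \emph{light} if $f(N[u])\le8/c$. For a light vertex $u$, the set
$$S_u=\{v\in V(G):f(N[u]\cap N[v])\ge\kappa\}$$
satisfies $\gamma^\star(S_u)\le8/(c\kappa)$, as shown by the restriction of $f/\kappa$ to $N[u]$. Hence, there is a set $X_u$ of size at most $K_0+1$ with $u\in X_u$ and $S_u\subseteq N[X_u]$.

We construct half-packings $B_1,\ldots,B_L\subseteq S$ of light vertices with $cW/4\le|B_i|\le2W$. To construct $B_i$, let $X$ be the union of the sets $X_u$ for $u\in B_1\cup\ldots\cup B_{i-1}$. Since $|X|\le KW$, we have $\gamma^\star(S\setminus N[X])>W/2$. By Lemma~\ref{lemma-round}, there is a half-packing $B_i'\subseteq S\setminus N[X]$ of size at least $cW/2$. It satisfies
$$|B_i'|\le\sum_{u\in B_i'}f(N[u])\le2W.$$
Thus at most $cW/4$ of its vertices are not light, and we let $B_i$ consist of the light ones. By the choice of the sets $X_u$, the sets $B_i$ are disjoint, their union is independent, and $f(N[u]\cap N[v])<\kappa$ when $u$ and $v$ belong to different sets $B_i$.

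We have $f(N[B_i])\ge|B_i|/2\ge cW/8$, and so $\sum_if(N[B_i])\ge2kW$. Let $Q$ be the set of vertices contained in at least $k$ of the sets $N[B_i]$. Then $Lf(Q)+kW\ge2kW$, and in particular $f(Q)\ge W/L$. Each vertex $x\in Q$ lies outside $B_1\cup\ldots\cup B_L$ and has at most $2L$ neighbors in this union. Let $B$ be a uniformly random subset of the union. With probability at least $4^{-L}$, the vertex $x$ has exactly $k$ neighbors in $B$, all from different sets $B_i$. Fix $B$ so that the set $Q'$ of such vertices $x\in Q$ satisfies $f(Q')\ge W/(L4^L)$.

Let $w$ be equal to $cf/8$ on $Q'$ and to zero elsewhere. Then $w(N(u))\le1$ for $u\in B$, since $u$ is light. For distinct $u,v\in B$, the weight of $N(u)\cap N(v)$ is zero if they belong to the same set $B_i$, and at most $\kappa$ otherwise. Finally, $w(V(G))\ge cW/(8L4^L)=2\lambda LW\ge\lambda|B|$. This contradicts Lemma~\ref{lemma-spread}.
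\end{proof}

It remains to put the two rounding steps together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Starting with $S=V(G)$, repeatedly apply Lemma~\ref{lemma-halve} and replace $S$ by $S\setminus N[X]$. Every step at least halves $\gamma^\star(S)$, and $S$ is empty once $\gamma^\star(S)<1$. The union of the sets $X$ is then a dominating set of size at most $2K\gamma^\star(G)$. By Lemma~\ref{lemma-round}, we conclude that $\gamma(G)\le\frac{2K}c\beta(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hered}]
By (\ref{eq-chain}), (a) implies (b) and (b) implies (c). Suppose that $\beta(G)\le c\alpha_2(G)$ for all $G\in\GG$, and let $s\ge2$ be an integer greater than $2c$. Since $\GG$ is hereditary, Observation~\ref{obs-casc} shows that each graph $G\in\GG$ is $s$-flat. By Theorem~\ref{thm-main}, we have $\gamma(G)\le C\beta(G)\le Cc\alpha_2(G)$.
\end{proof}

\section{Sparse graphs without steep loose cascades}\label{sec-sparse}

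As in~\cite{bdmm}, we look for a large set $B$ and a much smaller set $D$ that dominates the other vertices. The difficulty noted there is caused by the edges between $B$ and $D$. We choose $B$ greedily along a degeneracy ordering. This ensures that a typical common neighbor of $u,v\in B$ has a neighbor in $D$ that is adjacent to neither $u$ nor $v$. Lemma~\ref{lemma-link} then takes care of the other vertices of $B$.

\begin{lemma}\label{lemma-degen}
For all integers $d,s\ge2$, there exists $C$ such that every $d$-degenerate $s$-flat graph $G$ satisfies $\gamma(G)\le C\alpha_2(G)$.
\end{lemma}
\begin{proof}
Let $c$ be the constant of Lemma~\ref{lemma-depth} for $s$ and $d$. Let $\delta$ be the constant of Lemma~\ref{lemma-link} for $3$-uniform hypergraphs and $\eps=1/(2sd)$. Let
$$c'=\frac{c\delta}{2^{d+3}(d+1)s},$$
and fix an integer $m\ge\max\bigl(2(d+1)^2,2s(d+1)/c'\bigr)$.

Order $V(G)$ so that every vertex $x$ has at most $d$ later neighbors. Let $N^+[x]$ consist of $x$ and its later neighbors, and let $N^+[A]=\bigcup_{x\in A}N^+[x]$. We process the vertices in this order and build a set $B$. A vertex $z$ is \emph{saturated} once $z\in N^+[u]$ for $m$ vertices $u$ of the current set $B$. We add $x$ to $B$ if and only if $N^+[x]$ contains no saturated vertex when $x$ is processed. Let $D$ be the final set of saturated vertices. Then $|D|\le(d+1)|B|/m$ and $B\cup D$ is dominating, so $\gamma(G)\le2|B|$. Every vertex lies in $N^+[u]$ for at most $m$ vertices $u\in B$, and thus every closed neighborhood contains at most $m+d$ vertices of $B$.

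Let $P=N^+[B]\supseteq B\cup D$ and $X=V(G)\setminus P$. All neighbors in $B$ of a vertex $x\in X$ are later than $x$, so there are at most $d$ of them. Since $|N^+[D]|\le|B|/2$ and $G$ is $(d+1)$-colorable, Lemma~\ref{lemma-depth} gives an independent set $B_1\subseteq B\setminus N^+[D]$ of size at least $c|B|/(2d+2)$ in which each vertex of $X$ has at most two neighbors. For $u\in B_1$, let $D_u=N(u)\cap D$. As $u\notin N^+[D]$, we have $u\notin D$, $D_u\subseteq N^+[u]$, and $|D_u|\le d$.

Each vertex $x\in X$ was rejected and does not belong to $D$. Hence it has a neighbor $z(x)\in D$ that was saturated before $x$ was processed. The neighbors of $x$ in $B_1$ were accepted afterwards, and therefore
\begin{equation}\label{eq-free}
z(x)\notin D_u\quad\text{for all $x\in X$ and $u\in N(x)\cap B_1$.}
\end{equation}

Join two vertices of $B_1$ in an auxiliary graph if they have a common neighbor in $P$. This graph has at most $(d+1)(m+d)^2|B|$ edges, so its average degree is bounded in terms of $d$ and $s$. Delete the vertices whose degree is more than twice the average and color the rest greedily. We obtain disjoint sets $A_1,\ldots,A_p\subseteq B_1$ of total size at least $c|B|/(4d+4)$, where $p$ depends only on $d$ and $s$, such that all common neighbors of two vertices from the same set $A_i$ belong to $X$. In particular, the sets $D_u$ for $u\in A_i$ are pairwise disjoint.

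Let $\HH_i$ be the hypergraph on $A_i$ whose edges are the sets $\{u,v,w\}$ such that $u\ne v$ have a common neighbor $x$ with $z(x)\in D_w$. It is $3$-uniform by (\ref{eq-free}). We claim that $\HH_i$ has an independent set $A_i'$ of size at least $\delta|A_i|$. Otherwise, let $Z$ be given by Lemma~\ref{lemma-link}, let $U=A_i\setminus Z$, and let $D'=\bigcup_{w\in Z}D_w$. Then $D'$ is disjoint from $N[U]$ and $|D'|\le d\eps|A_i|\le|U|/s$. The pairs in $U$ with a common neighbor $x$ such that $z(x)\in D'$ form a graph with independence number less than $\eps|A_i|\le|U|/s$. This contradicts Observation~\ref{obs-flat} and proves the claim. Writing $D^i=\bigcup_{u\in A_i'}D_u$, we therefore have
\begin{equation}\label{eq-out}
z(x)\notin D^i\quad\text{for every common neighbor $x$ of two vertices of $A_i'$.}
\end{equation}

Let $R$ be a uniformly random subset of $D$, and let $A_i''=\{u\in A_i':D_u\cap R=\emptyset\}$. The expected size of $A_i''$ is at least $2^{-d}\delta|A_i|$. Define graphs $F_{i,1}$ and $F_{i,2}$ on $A_i''$ by joining two vertices if they have a common neighbor $x$ with $z(x)\in R$ and with $z(x)\notin R$, respectively. For $j\in\{1,2\}$, let $U_{i,j}$ be a largest (possibly empty) set $U\subseteq A_i''$ with $\alpha(F_{i,j}[U])\le|U|/s$. We claim that
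\begin{equation}\label{eq-two}
|U_{i,1}|+|U_{i,2}|\ge|A_i''|/s-s\alpha_2(G).
\end{equation}
This is clear if $U_{i,1}=A_i''$. Otherwise, $F_{i,1}$ has an independent set $I$ of size more than $|A_i''|/s$. Every independent set of $F_{i,2}[I]$ is $2$-independent in $G$. Hence, if $|I|\ge s\alpha_2(G)$, then $|U_{i,2}|\ge|I|$. If $|I|<s\alpha_2(G)$, then the right-hand side of (\ref{eq-two}) is negative.

Replacing $R$ by its symmetric difference with $D\setminus D^i$ preserves the distribution of $R$ and the set $A_i''$. By (\ref{eq-out}), it exchanges $F_{i,1}$ and $F_{i,2}$. Thus $|U_{i,1}|$ and $|U_{i,2}|$ have the same expectation, which is at least $\delta|A_i|/(2^{d+1}s)-s\alpha_2(G)$ by (\ref{eq-two}). Summing over $i$, we can fix $R$ so that $U=\bigcup_iU_{i,1}$ satisfies
$$|U|\ge c'|B|-ps\alpha_2(G).$$
The set $R$ is disjoint from $N[U]$, and each vertex of $X$ has at most two neighbors in $U\subseteq B_1$. The union of the graphs $F_{i,1}[U_{i,1}]$ has independence number at most $|U|/s$. Since $G$ is $s$-flat, Observation~\ref{obs-flat} implies that
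$$|U|\le s|R|\le\frac{s(d+1)}m|B|\le\frac{c'}2|B|.$$
It follows that $\gamma(G)\le2|B|\le\frac{4ps}{c'}\alpha_2(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sparse}]
If the class contains loose cascades of arbitrarily large slope, then its ratio is unbounded by Observation~\ref{obs-casc} and (\ref{eq-chain}). Otherwise, since the class is hereditary and has bounded average degree, there are integers $d,s\ge2$ such that all its graphs are $d$-degenerate and $s$-flat. The ratio is then bounded by Lemma~\ref{lemma-degen}.
\end{proof}

\end{document}
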